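\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\OO{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{thm}

\title{On varieties of general type near the Horikawa line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $n$-dimensional variety of general type with generically finite canonical map satisfies $K^n\ge 2(p_g-n)$, and it is called a Horikawa variety if equality holds. For every $n\ge3$ we describe the varieties in a sector above this line. If $K^n<\frac{2n^2}{n^2-1}(p_g-n-1)$, the variety is birationally fibred over a curve by double covers of $\PP^{n-1}$ of volume $2$. This extends to all dimensions the theorem of Horikawa, Reid and Xiao on pencils of genus $2$. The regular varieties in the sector are all simply connected if and only if $n+1$ is not a power of $2$. For Gorenstein varieties we obtain the fibration up to the optimal slope $9/4$ and determine all its degenerate fibres. The outcome is a gap in the geography: a regular Gorenstein variety of odd dimension with generically finite canonical map is either a Horikawa variety or satisfies $K^n\ge\frac94(p_g-n)$. This is sharp in every odd dimension. In even dimension every intermediate value occurs once $p_g$ is large.
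\end{abstract}

\maketitle

\section{Introduction}

The minimal surfaces of general type on the Noether line $K^2=2p_g-4$ were classified by Horikawa \cite{Ho1}. Their structure persists well beyond the line. By work of Horikawa, Reid and Xiao (see \cite{Ho5}, \cite{Re}, \cite{Xi}), a minimal surface with generically finite canonical map and $K^2<\frac83(p_g-3)$ has a pencil of curves of genus $2$, apart from one family of double planes. The distance from the Noether line is measured by the genus of the base and by the degenerate fibres of the pencil \cite{Ho2}, and such pencils fill this part of the geography \cite{Pe}.

In dimension $n$, a canonical model $X$ with generically finite canonical map satisfies $K_X^n\ge2(p_g(X)-n)$; see Kobayashi \cite{Kob}. The case of equality was studied by Fujita \cite{Fu}, Kobayashi, Supino \cite{Su}, and by Bangere, Chen and Gallego \cite{BCG}, who named these varieties \emph{Horikawa varieties} and proved that they are simply connected. These results concern the line itself. Threefolds near the Noether line $K^3=\frac43p_g-\frac{10}3$ are also well understood (see \cite{CCJ}, \cite{CHJ}, \cite{CHPZ}), but for large $p_g$ their canonical map is not generically finite. We know of no earlier description, in any dimension $n\ge3$, of a sector above the Horikawa line. This article gives one in all dimensions.

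\begin{definition}\label{def.near}
Let $X$ be a projective variety of dimension $n\ge3$ with canonical singularities, ample canonical divisor and generically finite canonical map. Put $\delta=p_g(X)-n$. We say that $X$ is \emph{near the Horikawa line} if one of the following holds:
\begin{enumerate}
\item[(A)] $K_X^n<\dfrac{2n^2}{n^2-1}\,(\delta-1)$;
\item[(B)] $X$ is Gorenstein, $\delta\ge5$ and $K_X^n<\dfrac94\,\delta$.
\end{enumerate}
\end{definition}

Condition (A) places no further restriction on the singularities, so it is a condition on the volume and geometric genus of a variety of general type. For $n=2$ it would read $K^2<\frac83(p_g-3)$. The curves of genus $2$ are replaced by the following varieties.

\begin{definition}
A \emph{Horikawa double space} is a hypersurface $z^2=G(x_1,\dots,x_n)$ of degree $2n+2$ in $\PP(1^n,n+1)$ with canonical singularities. It has dimension $n-1$, canonical sheaf $\OO(1)$, volume $2$ and geometric genus $n$.
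\end{definition}

In Section 2 we prove that a variety near the Horikawa line is birationally fibred over a curve $C$ by Horikawa double spaces (see Theorem~\ref{fibration}). The classical arguments show that the canonical image is a scroll. The new difficulty is that, for $n\ge3$, the canonical system may have base points on every fibre, and these may add very little to the volume. We exclude them by comparing two lower bounds for $K_X^n$, one for balanced scrolls and one for unbalanced ones.

In Section 3 we determine the degenerate fibres in the Gorenstein case (see Theorem~\ref{fibres}). Only one kind of fibre moves $X$ away from the Horikawa line, and it exists only when $n$ is even. Hence the Horikawa line is isolated in odd dimension (see Corollary~\ref{gap}): \emph{if $n$ is odd, a regular Gorenstein canonical model with generically finite canonical map satisfies}
\[
K_X^n=2(p_g(X)-n)\qquad\text{\emph{or}}\qquad K_X^n\ge\tfrac94\,(p_g(X)-n).
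\]
This applies in particular to regular smooth minimal varieties. Surfaces have no such gap.

In Section 4 we compute the fundamental group (see Theorem~\ref{topology}). It is that of $C$ if $X$ is Gorenstein or if $n+1$ is not a power of $2$. So the simple connectedness theorem of \cite{BCG} extends to all regular varieties in the sector, except possibly in dimensions $3,7,15,\dots$. In each of these dimensions it does fail, already at bounded distance from the line (see Theorem~\ref{exotic}).

Finally, in Section 5 we show that in even dimension there is no gap once $p_g\ge2n^2+n$, and that the constant $9/4$ is optimal in every dimension. For (A) we show that the order of magnitude $1/n^2$ of the width of the sector is correct. We do not determine the best constant in (A) for a given $n$.

\section{Structure of varieties near the Horikawa line}

\begin{convention}
We work over $\CC$. Projective bundles parametrize one-dimensional quotients. For singularities we follow \cite{KM}.
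\end{convention}

\begin{notation}\label{notation}
Let $X$ be near the Horikawa line, let $\varphi$ be its canonical map, let $Y$ be the image of $\varphi$ and put $d=\deg Y$, so that $d\ge\delta$. Let $\mu\colon X'\to X$ be a resolution on which the moving part $|M|$ of $|K_{X'}|$ is free. We write
\[
L=\mu^*K_X\sim_\QQ M+Z,\qquad K_{X'}=L+E,
\]
where $Z$ and $E$ are effective $\QQ$-divisors. They are integral if $X$ is Gorenstein.
\end{notation}

Since $K_X^n\ge2\delta$, condition (A) forces $\delta>n^2$. So under either (A) or (B) we have $\delta\ge5$ and $K_X^n<\frac94\delta$. We begin with the canonical image. The part of the next proof that deals with surfaces goes back to Reid and Xiao.

\begin{prop}\label{scroll}
The map $\varphi$ has degree $2$. There are a smooth projective curve $C$ and a globally generated bundle $\mathcal G$ of rank $n$ and degree $d$ on $C$ such that sections of the tautological divisor $H$ map $\PP(\mathcal G)$ birationally onto $Y$.
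\end{prop}

\begin{proof}
We have $\frac94\delta>K_X^n\ge M^n=d\deg\varphi$, so $\deg\varphi\le2$. Suppose that $\varphi$ is birational. By adjunction, the intersection of $n-1$ general members of $|M|$ is a curve of genus $g$ with $2g-2\ge nd$. It is birational to a nondegenerate curve of degree $d\le3\delta-2$ in $\PP^\delta$. Castelnuovo's bound gives $g\le(d-\delta)+\max(0,d-2\delta+1)<d$, a contradiction. Hence $\deg\varphi=2$, and
\begin{equation}\label{eq.degree}
d<\tfrac98\delta,\qquad d<\tfrac43(\delta-1).
\end{equation}
The second inequality follows from the first if $\delta\ge7$, and from $d=\delta$ if $\delta=5,6$.

Let $\Sigma\subset\PP^{\delta+1}$ be a general surface section of $Y$, let $S$ be the minimal resolution of its normalization, and let $D$ be the pullback of a general hyperplane section. Since $h^0(D|_D)\ge\delta+1$ and $d<2\delta$, Clifford's theorem shows that $D|_D$ is nonspecial. So $g(D)\le d-\delta$ and $K_SD\le d-2\delta-2<0$. In particular $S$ is birationally ruled.

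If $S=\PP^2$ and $D$ has degree $k$, then $d=k^2$ and $5\le\delta\le(k^2+3k-2)/2$. Then $k\ge3$, so $(k-3)(7k-6)\ge0$, which gives $d\ge\frac98\delta$. This contradicts \eqref{eq.degree}. Thus $K_S^2\le8$ and
\[
(K_S+D)^2\le3d-4(\delta-1)<0.
\]
So $K_S+D$ is negative on some $K_S$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, since $D$ is positive on such curves by minimality. Hence $S$ is a $\PP^1$-bundle whose fibres $\ell$ satisfy $D\ell=1$. A second covering family of lines $\ell'$ would have $(\ell+\ell')^2\ge2$, and the Hodge index theorem would give $d\le2$. So exactly one line of $\Sigma$ passes through a general point.

Let $y\in Y$ be general. The lines of $Y$ through $y$ form a closed subset of the space $\PP^{n-1}$ of tangent directions at $y$. We have just shown that a general line of this space meets the subset in exactly one point. So the subset has exactly one component of codimension one, and that component is a hyperplane. In other words, $Y$ contains a unique $(n-1)$-plane through $y$. These planes are parametrized by an irreducible curve in the Grassmannian. Let $C$ be its normalization and $\mathcal G$ the pullback of the universal quotient bundle.
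\end{proof}

We may assume that $\varphi$ lifts to a morphism $\psi\colon X'\to\PP(\mathcal G)$, so that $M=\psi^*H$. Let $f\colon X'\to C$ be the induced map, let $\Lambda$ be a general fibre of $\PP(\mathcal G)$, and let $F=\psi^*\Lambda$. Then $F$ is irreducible, because otherwise its two components would be rational. Thus $F\to\Lambda$ has degree $2$. Let $\Gamma$ be the smooth curve cut out on $F$ by $n-2$ general members of $|M|$. We put
\[
\epsilon=Z\cdot\Gamma\ge0,\qquad a=\max\{\lambda: H-\lambda\Lambda\text{ is pseudoeffective}\}.
\]
Then $L\cdot\Gamma=2+\epsilon$. We have $a\ge d/n$ by Riemann--Roch on $C$, and $a\le d$ because $H$ is nef. If $C=\PP^1$, then $a$ is the largest degree of a line summand of $\mathcal G$, and $H-a\Lambda$ is linearly equivalent to an effective divisor.

\begin{lem}\label{twobounds}
We have $K_X^n\ge(2+\epsilon)a$ and $K_X^n\ge2d+\epsilon(d-a)$.
\end{lem}

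\begin{proof}
The divisor $L-aF$ is pseudoeffective, and $L|_F\ge M|_F$ are both nef. Hence
\[
L^n\ge aL^{n-1}F\ge aLM^{n-2}F=(2+\epsilon)a.
\]
The effective divisor $\psi_*Z$ has class $\epsilon H-\lambda\Lambda$ for some $\lambda$, and $\lambda\le\epsilon a$ by the definition of $a$. Hence $L^n\ge LM^{n-1}=2d+\epsilon d-\lambda\ge2d+\epsilon(d-a)$.
\end{proof}

If $X$ is not Gorenstein, $\epsilon$ need not be an integer. To bound it from below we use Kawamata's extension theorem, in the way it is used in \cite{CCJ}. It says the following (see \cite[Theorem A]{Ka}). Let $S$ be a smooth divisor on a smooth projective variety $V$, and suppose that $K_V+S$ is $\QQ$-linearly equivalent to the sum of an ample $\QQ$-divisor and an effective one not containing $S$. Then $H^0(k(K_V+S))\to H^0(kK_S)$ is surjective for all $k\ge2$.

\begin{lem}\label{extension}
We have $2g(\Gamma)-2\le(n-1)\bigl(1+\frac1a\bigr)(2+\epsilon)$.
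\end{lem}

\begin{proof}
Let $F=F_0\supset F_1\supset\dots\supset F_{n-2}=\Gamma$ be the successive intersections with the chosen members of $|M|$. For $V=X'$ or $V=F_i$, restrict $|kK_V|$ to $\Gamma$, take the degree of the moving part, and divide by $k$. Let $\rho(V)$ be the supremum of these numbers over all $k$. Then $\rho(\Gamma)=2g(\Gamma)-2$ and $\rho(X')\le L\cdot\Gamma$.

Let $S\subset V$ be consecutive terms of the chain $X'\supset F_0\supset\dots\supset\Gamma$. Suppose that $K_V\sim\lambda S+D$, where $\lambda$ is a positive integer and $D$ is effective and does not contain $\Gamma$. The extension theorem applies, because $K_V$ is big and $S$ is a general member of a base point free family. Moreover
\[
|k\lambda(K_V+S)|+kD\subset|k(\lambda+1)K_V|.
\]
Therefore $\rho(S)\le(1+1/\lambda)\rho(V)$.

Since $K_{F_i}\sim((i+1)M+Z+E)|_{F_i}$, we may take $\lambda=i+1$ for $F_{i+1}\subset F_i$. Multiplying the resulting inequalities gives $\rho(\Gamma)\le(n-1)\rho(F)$. If $C=\PP^1$, we take $\lambda=a$ for $F\subset X'$, and we are done. If $g(C)>0$, then $f$ descends to $X$, because $X$ has rational singularities. In that case $L|_F$ is the pullback of the canonical divisor of the canonical model of $F$, so $\rho(F)\le L\cdot\Gamma$.
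\end{proof}

\begin{thm}\label{fibration}
Let $X$ be near the Horikawa line. Then the canonical map of $X$ has degree $2$ onto a scroll over a curve $C$, and the canonical model of the general fibre $F$ of $f\colon X'\to C$ is a Horikawa double space. Moreover $L|_F\sim_\QQ M|_F$.
\end{thm}

\begin{proof}
Let $F\to\overline F\to\Lambda$ be the Stein factorization. The normal double cover $\overline F$ has an equation $z^2=G(x)$. So it is a Horikawa double space as soon as it has canonical singularities and $K_{\overline F}$ is the pullback of a hyperplane.

\medskip
\noindent{\bf Case 1.} $X$ satisfies (A).

By adjunction,
\[
2g(\Gamma)-2=2(n-1)+(Z+E)\cdot\Gamma.
\]
Suppose that $(Z+E)\cdot\Gamma>0$. Then $2g(\Gamma)-2\ge2n$, and Lemma~\ref{extension} gives
\[
2+\epsilon\ge\kappa\,\frac a{a+1},\qquad\text{where }\kappa=\frac{2n}{n-1}.
\]
Put
\[
b=\frac{2n^2}{n^2-1}(d-1)=2d+\frac{2(d-n^2)}{n^2-1}.
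\]
By (A) we have $K_X^n<b$ and $d>n^2$. The first bound of Lemma~\ref{twobounds} gives $\kappa(a-1)<b$, that is,
\[
a<a^*:=1+\frac n{n+1}(d-1).
\]
The second bound can be written $K_X^n\ge2a+(2+\epsilon)(d-a)$, so
\[
K_X^n\ge\theta(a):=2a+\kappa(d-a)-\kappa\,\frac{d-a}{a+1}.
\]
The function $\theta$ is concave on $[d/n,a^*]$. The fraction $(d-a)/(a+1)$ is less than $n-1$ at the left endpoint and less than $1/n$ at the right one. Hence
\[
\theta(d/n)>2d+\frac{2(d-n^2)}n>b,\qquad\theta(a^*)>b+2-\frac\kappa n>b.
\]
So $K_X^n>b$, a contradiction.

Thus $(Z+E)\cdot\Gamma=0$. This means that the effective divisor $(Z+E)|_F\sim K_F-M|_F$ is exceptional over $\overline F$, so $\overline F$ is a Horikawa double space. The divisor $Z|_F\sim_\QQ(L-M)|_F$ is effective, exceptional and nef over $\overline F$. By the negativity lemma it is zero.

\medskip
\noindent{\bf Case 2.} $X$ satisfies (B).

Now $\epsilon$ is an integer. If $\epsilon\ge1$, Lemma~\ref{twobounds} gives $K_X^n\ge3a$ and $K_X^n\ge3d-a$. Then $4K_X^n\ge9d$, contrary to (B). So $\epsilon=0$, and $Z|_F=0$ by the negativity lemma as before. In particular $L^{n-1}F=2$.

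Let $\widetilde X$ be the normalization of the graph of $X\dashrightarrow C$. We claim that $\nu\colon\widetilde X\to X$ contracts no divisor. If $g(C)>0$, then $\nu$ is an isomorphism. If $C=\PP^1$, it suffices to show that the base locus of the pencil $|\mu_*F|$ has codimension at least $3$. We use the Hodge index theorem, as is customary for threefolds (compare \cite{CCZ}).

Suppose that the base locus has a component of codimension $2$. Let $S\subset X$ be the intersection of $n-2$ general members of a very ample system $|kK_X|$, and let $D$ be a general member of the restricted pencil. The surface $S$ has Du Val singularities, and the restricted pencil has at least $k^{n-2}$ base points. On the minimal resolution, write the numerical pullback of $D$ as $D'+\sum_p\Delta_p$, where $D'$ is the strict transform and $\Delta_p$ lies over the singular point $p$. Then $D^2=D'^2-\sum_p\Delta_p^2$. Each smooth base point contributes at least $1$ to $D'^2$. Over a singular base point $p$ there is a $(-2)$-curve $\ell$ with $\Delta_p\ell=-D'\ell\le-1$, so $-\Delta_p^2\ge\frac12$ by the Cauchy--Schwarz inequality. Thus $D^2\ge k^{n-2}/2$. Since $K_X\cdot D=2k^{n-2}$ and $(K_X|_S)^2=k^{n-2}K_X^n$, the Hodge index theorem gives $K_X^n\le8$. This is impossible, as $K_X^n\ge2\delta\ge10$.

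So $K_{\widetilde X}=\nu^*K_X$. Hence $\widetilde X$ has Gorenstein canonical singularities, and $K_{\widetilde X}$ is ample over $C$. The general fibre of $\widetilde X\to C$ has canonical singularities, and its ample canonical divisor pulls back to $L|_F\sim M|_F$. This fibre is therefore $\overline F$, and it is a Horikawa double space.
\end{proof}

Recall that $X$ is \emph{pluriregular} if $H^i(\OO_X)=0$ for $0<i<n$. The following extends \cite[Theorem 2.12]{BCG}.

\begin{corollary}\label{cohomology}
Let $X$ be near the Horikawa line and put $\mathcal E=f_*\omega_{X'}$. Then $q(X)=g(C)$, $h^{n-1}(\OO_X)=h^1(\mathcal E)$, and $H^i(\OO_X)=0$ for $2\le i\le n-2$. If $X$ is regular, then it is pluriregular.
\end{corollary}

\begin{proof}
By \cite{Kol}, the sheaves $R^if_*\omega_{X'}$ are torsion free and $R^{n-1}f_*\omega_{X'}=\omega_C$. Since $F$ is pluriregular, they vanish for $0<i<n-1$. The first assertion follows from the Leray spectral sequence and Serre duality. The bundle $\mathcal E$ has rank $n$ and is generically generated by its sections. So $H^1(\mathcal E)=0$ if $C=\PP^1$.
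\end{proof}

\section{Gorenstein varieties and the gap in odd dimension}

We now determine the degenerate fibres. For curves of genus $2$, the two shapes below are the classical ones (see \cite{Ho2}, \cite{CP}). The first equation in (2) is the one Mori uses in \cite{Mo} to degenerate hypersurfaces.

\begin{thm}\label{fibres}
Let $f\colon V\to C$ be a projective morphism onto a smooth curve. Assume that $V$ has dimension $n\ge3$ and Gorenstein canonical singularities, that $K_V$ is $f$-ample, and that the general fibre is a Horikawa double space. Let $p\in C$, let $\OO=\OO_{C,p}$ and let $t$ be a local parameter. Then $\mathcal R=\bigoplus_{k\ge0}(f_*\omega_V^k)_p$ has one of the following forms, where $\deg x_i=1$, $\deg y=2$ and $\deg z=n+1$:
\begin{enumerate}
\item $\OO[x_1,\dots,x_n,z]/(z^2-G(x))$;
\item $\OO[x_1,\dots,x_n,y,z]/(Q(x)-t^{h_p}y,\ z^2-G(x,y))$, where $h_p\ge1$, the quadric $Q$ is nonzero modulo $t$, and the coefficient of $y^{n+1}$ in $G$ is a unit.
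\end{enumerate}
The form (2) occurs only if $n$ is even.
\end{thm}

\begin{proof}
Let $V_0$ be the fibre over $p$. It is a Gorenstein scheme with dualizing sheaf $\mathcal L=\omega_V|_{V_0}$. Put $R=\mathcal R/t\mathcal R$, and let $B\subset V_0$ be the base locus of $R_1$.

\medskip
\textit{Step 1: The ring $R$.} For $k\ge1$ all the sheaves $R^if_*\omega_V^k$ are locally free. This follows from Kawamata--Viehweg vanishing if $k\ge2$, and from \cite{Kol} if $k=1$. So they commute with base change, and $h^i(V_0,\mathcal L^k)$ is the same as on the general fibre. By Serre duality this also holds for $k\le0$. Therefore $R=\bigoplus_{k\in\ZZ}H^0(\mathcal L^k)$ is Cohen--Macaulay of dimension $n$. Its canonical module is $R(1)$, so it is Gorenstein.

The covering involution of the generic fibre acts on pluricanonical forms, hence on $\mathcal R$, and it acts by $-1$ on $\mathcal R_1$. Multiplying it by $(-1)^k$ in degree $k$, we get an involution $\iota$ of $\mathcal R$ that fixes $\mathcal R_1$. Its eigenspaces are free $\OO$-modules. So $R=R^+\oplus R^-$, where $R^+$ and $R^-$ have Hilbert series
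\begin{equation}\label{eq.hilbert}
\frac1{(1-T)^n}\qquad\text{and}\qquad\frac{T^{n+1}}{(1-T)^n}.
\end{equation}

\medskip
\textit{Step 2: The theorem holds if $B$ is finite.} Let $x_1,\dots,x_n$ be a general basis of $R_1$. Then $x_1,\dots,x_{n-1}$ cut out a finite scheme $W$, so they form a regular sequence. The ring $A=R/(x_1,\dots,x_{n-1})$ is Gorenstein of dimension $1$. It embeds in $\bigoplus_kH^0(W,\mathcal L^k)$, with equality in large degree. By \eqref{eq.hilbert},
\begin{equation}\label{eq.dimensions}
\dim A_k^+=1\ \ (k\ge0),\qquad\dim A_k^-=1\ \ (k\ge n+1),\qquad A_k^-=0\ \ (k\le n).
\end{equation}
In particular $W$ has length $2$. If $x_n$ vanishes nowhere on $W$, then $A/(x_n)$ has a basis $1,z$ with $z\in A^-_{n+1}$. By Nakayama's lemma we obtain (1).

Suppose that $x_n$ vanishes at a point of $W$. We claim that $W$ does not consist of two points. If $\iota$ fixed both, it would act trivially on $H^0(W,\mathcal L^k)$ for even $k$, contrary to \eqref{eq.dimensions}. If it exchanged them, the invariant section $x_n$ would vanish at both, although $x_n\ne0$ in $A$.

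So $W=\operatorname{Spec}\CC[\eta]/(\eta^2)$, and $\iota\eta=-\eta$ because both eigenvalues occur in large degree. Choose a generator $u$ of $\mathcal L|_W$ that is an eigenvector. After scaling we have $x_n=\eta u$, so $\iota u=-u$. Thus in even degree $k$ the element $u^k$ is invariant and $\eta u^k$ is anti-invariant, while in odd degree it is the other way round. By \eqref{eq.dimensions}, $A$ is spanned by all invariants of degree at least $0$ and all anti-invariants of degree at least $n+1$.

The element $y=u^2\in A$ is not a zero divisor. The Artinian Gorenstein ring $A/(y)$ has a basis $1,x_n,z,z'$, where $z$ and $z'$ span $A^-_{n+1}$ and $A^-_{n+2}$. Its socle is spanned by $z'$, so $x_nz\ne0$. Therefore $z$ is a multiple of $u^{n+1}$ and not of $\eta u^{n+1}$. This forces $n+1$ to be odd, and then
\[
A=\CC[x_n,y,z]/(x_n^2,\ z^2-y^{n+1}).
\]
Since $t,x_1,\dots,x_{n-1}$ is a regular sequence, this presentation lifts $\iota$-equivariantly to a presentation of $\mathcal R$. The relation of degree $2$ is $Q(x)=\lambda y$ with $\lambda\in t\OO$. Here $\lambda\ne0$, because the $x_i$ are algebraically independent on the generic fibre. This gives (2).

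\medskip
\textit{Step 3: If $V_0$ is reduced, then $B$ is finite.} Let $W\subset V_0$ be a reduced subscheme of dimension $w\ge1$ cut out by a regular sequence in $R_1$; for instance $W=V_0$. Then $B\subset W$, the degree of $\mathcal L$ on $W$ is $2$, and $R_1$ restricts to a space $U$ of sections of dimension $w+1$.

Either $W$ is irreducible, or it has two components $W_1,W_2$ of degree $1$. In the second case $W_1\cap W_2$ contains a divisor $D$, since $W$ has a Cohen--Macaulay coordinate ring and so is connected in codimension one. Take a nonzero section in $U$ that vanishes on $W_1$. On $W_2$ it cuts out a divisor of degree $1$ containing $D$, so it vanishes on $W_2$ exactly along $D$. Evaluating at a point of $W_2\smallsetminus D$, we see that such sections span at most a line. The same holds with $W_1$ and $W_2$ exchanged.

In either case, then, $U$ restricts to a space of dimension at least $w$ on each component of $W$. If $w=1$, it follows that $B$ is finite. If $w\ge2$, a general element of $U$ cuts out a Cohen--Macaulay scheme $W'$ of dimension $w-1$ which has a component not contained in $B$. By Bertini's theorem this component has multiplicity one. Since $W'$ has degree $2$, all its components have multiplicity one, and $W'$ is reduced. We conclude by induction on $w$.

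\medskip
\textit{Step 4: If $V_0$ is not reduced, then $B$ is finite.} As $V_0$ has degree $2$, it is twice a prime divisor. Shrink $C$ around $p$, make the base change $t=\tau^2$ and normalize. The resulting double cover $V'\to V$ is \'etale in codimension one, so $\omega_{V'}$ is the pullback of $\omega_V$. By \cite[Proposition 5.20]{KM}, $V'$ satisfies the hypotheses of the theorem. Its central fibre $V_0'$ is reduced, so its ring $R'$ is described by Steps 2 and 3.

Let $\sigma$ be the involution of $V'$ over $V$; it commutes with $\iota$. Write $R'_1=U^+\oplus U^-$ for the eigenspaces of $\sigma$. The preimage of $B$ is the common zero locus $B'$ of $U^+$. Since $\omega_{V'}$ is a pullback, $\sigma$ acts trivially on its fibre at any fixed point. Hence every $\sigma$-anti-invariant element of $R'$ vanishes at every fixed point.

The generator $z$ of $R'$ is an eigenvector of $\sigma$. In case (2) we choose $y$ to be an eigenvector as well. In that case $\{x=0\}$ is a single point, so it is fixed. As $y$ does not vanish there, $y$ is invariant.

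If $\dim B'\ge1$, then $B'$ contains a point $P$ where $z=0$. The only coordinates that can be nonzero at $P$ are $y$ and those in $U^-$. On these, $\sigma$ acts as the element $-1\in\CC^*$ does through the grading. So $P$ is fixed, and therefore $U^-$ vanishes at $P$. Thus $z$ and all the $x_i$ vanish at $P$, which is impossible in both (1) and (2).
\end{proof}

Put $h_p=0$ in case (1). When $C$ is projective, we call $h=\sum_ph_p$ the \emph{Horikawa index} of $f$, as for surfaces.

\begin{lem}\label{index}
In the situation of Theorem~\ref{fibres}, with $C$ projective, $K_V^n=2\deg f_*\omega_V+h$.
\end{lem}

\begin{proof}
Let $\mathcal E=f_*\omega_V$. The evaluation map is a section of the rank $n$ bundle $\omega_V\otimes f^*\mathcal E^\vee$. It vanishes exactly at the points $\{x=0\}$ of the fibres of type (2). At such a point $y$ and $z$ are nonzero and have coprime degrees. So $V$ is locally analytically the hypersurface $Q(x)=t^{h_p}$, and the zero scheme has length $h_p$. Therefore $h=c_n(\omega_V\otimes f^*\mathcal E^\vee)=K_V^n-2\deg\mathcal E$.
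\end{proof}

\begin{thm}\label{gorenstein}
Let $X$ satisfy (B). Then there are a small birational morphism $\widetilde X\to X$ and a fibration $\widetilde X\to C$ all of whose fibres are as in Theorem~\ref{fibres}. If $h\ge0$ is its Horikawa index, then
\[
K_X^n=2\bigl(p_g(X)-n+nq(X)-h^{n-1}(\OO_X)\bigr)+h.
\]
If $n$ is odd, then $h=0$ and $\widetilde X$ is a flat double cover of a $\PP^{n-1}$-bundle over $C$.
\end{thm}

\begin{proof}
The variety $\widetilde X$ was constructed in Case 2 of the proof of Theorem~\ref{fibration}, and Theorem~\ref{fibres} applies to it. By Corollary~\ref{cohomology} and Riemann--Roch, $\deg\mathcal E=p_g(X)-h^{n-1}(\OO_X)+n(q(X)-1)$. Now apply Lemma~\ref{index}.
\end{proof}

\begin{corollary}\label{gap}
Let $X$ be a regular projective variety of odd dimension $n\ge3$, with Gorenstein canonical singularities, nef canonical divisor and generically finite canonical map. Then either $X$ is a Horikawa variety or
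\[
K_X^n\ge\tfrac94\,(p_g(X)-n).
\]
\end{corollary}

\begin{proof}
By the base point free theorem the canonical model is again Gorenstein, so we may assume that $K_X$ is ample. Suppose that $K_X^n<\frac94\delta$. If $\delta\le4$, the integer $K_X^n$ satisfies $2\delta\le K_X^n<2\delta+1$. If $\delta\ge5$, then $X$ is pluriregular by Corollary~\ref{cohomology}, and $K_X^n=2\delta$ by Theorem~\ref{gorenstein}.
\end{proof}

\begin{rem}
The equations (2) also make sense for odd $n$. For $h_p=1$ they then define a variety with two points of type $\frac12(1,\dots,1)$, which are not Gorenstein. So the gap is a property of Gorenstein varieties, whereas the fibration is not.
\end{rem}

\section{Simple connectedness near the Horikawa line}

Let $f\colon V\to C$ be a projective morphism with connected fibres from a complex manifold onto a smooth curve. The \emph{multiplicity} $m_p$ of the fibre over $p$ is the greatest common divisor of the multiplicities of its components. The following lemma is standard.

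\begin{lem}\label{orbifold}
Assume that $f$ is smooth over the complement $C^\circ$ of a finite set, with simply connected fibres. Then $\pi_1(V)$ is the quotient of $\pi_1(C^\circ)$ by the relations $\gamma_p^{m_p}=1$, where $\gamma_p$ is a small loop around $p\notin C^\circ$.
\end{lem}

\begin{proof}
We have $\pi_1(f^{-1}(C^\circ))=\pi_1(C^\circ)$. The group $\pi_1(V)$ is obtained from it by killing a small loop around each component of the remaining fibres. For a component of multiplicity $k$ over $p$, this loop is conjugate to $\gamma_p^k$.
\end{proof}

We also use Takayama's theorem that resolving a normal analytic space with log terminal singularities does not change its fundamental group \cite[Theorem 1.1]{Ta}. Together with \cite[Theorem 3.3]{BCG}, it shows that smooth projective models of Horikawa double spaces are simply connected. The use of Euler characteristics to bound multiplicities, and of diagonal forms to produce multiple fibres, follows Esnault, Levine and Wittenberg \cite{ELW}.

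\begin{thm}\label{topology}
Let $X$ be near the Horikawa line. Then every fibre of $f\colon X'\to C$ has multiplicity $1$ or $2$, and $\pi_1(X)$ is the group described in Lemma~\ref{orbifold}. If $n+1$ is not a power of $2$, or if $X$ is Gorenstein, then
\[
\pi_1(X)\cong\pi_1(C).
\]
In these cases $X$ is simply connected if and only if it is regular.
\end{thm}

\begin{proof}
By Theorem~\ref{fibration}, Lemma~\ref{orbifold} computes $\pi_1(X')=\pi_1(X)$. Write $f^*p=mD$ with $m=m_p$. The line bundle $\OO_D(D)$ is torsion. Filtering $\OO_{mD}$ by powers of the ideal of $D$, we get
\[
\chi(F,jM)=\chi(mD,jM)=m\,\chi(D,jM)
\]
for all $j$. For $j\ge2$ the left hand side is the coefficient of $T^j$ in the Hilbert series $(1+T^{n+1})/(1-T)^n$ of a Horikawa double space. So this series is a polynomial modulo $m$. In other words,
\[
(1-T)^n\ \text{ divides }\ 1+T^{n+1}\ \text{ in }(\ZZ/m)[T].
\]
Setting $T=1$ shows that $m$ divides $2$. Write $n+1=2^sl$ with $l$ odd. Modulo $2$, the root $T=1$ of $1+T^{n+1}$ has multiplicity $2^s$. So $m=2$ forces $2^s\ge n$, that is, $l=1$.

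It remains to treat the case where $X$ is Gorenstein and $n$ is odd. Then $X$ satisfies (B), and by Theorem~\ref{gorenstein} the fibre of $\widetilde X$ over $p$ is given by $z^2=G(x)$. If $m=2$, this fibre is not reduced, so $G$ vanishes on it and its support is $\PP^{n-1}$. Then the preimage in $\widetilde X$ of a small disc around $p$ is simply connected. By Takayama's theorem, so is its preimage in $X'$. But the latter has fundamental group $\ZZ/2$ by Lemma~\ref{orbifold}, a contradiction.
\end{proof}

The exception in Theorem~\ref{topology} occurs in every dimension where the theorem allows it.

\begin{thm}\label{exotic}
Let $n\ge3$ be such that $n+1$ is a power of $2$, and let $r\ge1$. There are a constant $c=c(n,r)$ and regular $n$-dimensional canonical models $X$, with generically finite canonical map and arbitrarily large geometric genus, such that
\[
K_X^n\le2(p_g(X)-n)+c,\qquad\pi_1(X)=\langle\gamma_1,\dots,\gamma_r\mid\gamma_1^2=\dots=\gamma_r^2=\gamma_1\cdots\gamma_r=1\rangle.
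\]
This group is $\ZZ/2$ for $r=2$ and is infinite for $r\ge4$.
\end{thm}

\begin{proof}
Let $\theta(t)$ be a polynomial of degree $r$ with simple roots. For $N\gg0$, let $W$ be the double cover $z^2=G$ of $\PP^{n-1}\times\PP^1$, where $G$ is the form of bidegree $(2n+2,2N)$ given by
\[
G=\theta\,\Phi^2+\theta^{2n}G_1,\qquad\Phi=\sum_{i=1}^n\theta^{i-1}x_i^{n+1},
\]
and $G_1$ is general of bidegree $(2n+2,2N-2nr)$. By Bertini's theorem the branch divisor is smooth away from the roots of $\theta$. It is reduced, so $W$ is normal. Let $V$ be a resolution of $W$.

\medskip
\textit{Step 1: The multiple fibres.} Suppose that a component of the fibre of $V$ over a root of $\theta$ has odd multiplicity $e$. Let $v$ be its valuation, so that $v(\theta)=e$, and scale the coordinates so that $\min v(x_i)=0$. The terms of $\Phi$ have valuations $(i-1)e+(n+1)v(x_i)$. These are distinct modulo $n+1$, because $e$ is odd and $n+1$ is a power of $2$. So $v(\Phi)$ is their minimum, which is at most $(n-1)e$. Then $v(\theta\Phi^2)<2ne$, and $v(G)=e+2v(\Phi)$ is odd. This contradicts $z^2=G$.

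So these $r$ fibres have even multiplicity. It equals $2$, since the fibres of $W$ over these points are double. The other fibres have multiplicity $1$. Lemma~\ref{orbifold} now gives the stated group. Its abelianization is finite, so $V$ is regular.

\medskip
\textit{Step 2: The invariants.} Consider the discriminant of $G$ as a form in $x$. For the special choice $G_1=\sum x_i^{2n+2}$ it is a polynomial in $\theta$ that depends only on $n$. It is nonzero, because its leading coefficient is the discriminant of $G_1$. Let $k$ be its order at $\theta=0$. By semicontinuity, for general $G_1$ the discriminant vanishes to order at most $k$ at each root of $\theta$. Hence, near these fibres, $\theta^k$ lies in the ideal sheaf generated by the $\partial G/\partial x_i$.

On the chart $x_n=1$, the sheaf $\omega_W$ is generated by $\Omega=dx_1\wedge\dots\wedge dx_{n-1}\wedge dt/z$. The forms $z\Omega$ and $(\partial G/\partial x_i)\Omega$, $i<n$, are restrictions of regular forms on the ambient affine space. So they are regular on $V$, and by Euler's identity so is $(\partial G/\partial x_n)\Omega$. The same holds on the other charts. Therefore every section of $\omega_W=\OO(1,N-2)$ that is divisible by $\theta^k$ is regular on $V$.

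It follows that the canonical map of $V$ is generically finite and that $p_g(V)\ge n(N-1-kr)$. The volume of $V$ is at most $K_W^n=2n(N-2)$. We take for $X$ the canonical model of $V$, and $c=2nkr$.
\end{proof}

These varieties satisfy (A) when $p_g$ is large. So the regular $n$-dimensional varieties near the Horikawa line are all simply connected if and only if $n+1$ is not a power of $2$.

\section{Existence and sharpness}

We use the following facts. Let $G$ be a general member of a linear system on a smooth variety, and suppose that the base ideal has log canonical threshold greater than $\frac12$. Then the double cover $z^2=G$ is log terminal (see \cite[Proposition 9.2.26]{La} and \cite[Proposition 5.20]{KM}). A log terminal variety is canonical wherever its canonical divisor is Cartier. In this section $F$ denotes the class of a fibre over $\PP^1$.

We first show that there is no gap in even dimension.

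\begin{thm}\label{even}
Let $n\ge4$ be even, let $\delta\ge2n^2$ and let $0\le h<\delta/4$. There is a simply connected $n$-dimensional variety $X$ satisfying (B) with $p_g(X)=\delta+n$ and $K_X^n=2\delta+h$.
\end{thm}

\begin{proof}
Put $r=n/2$, $a=\lfloor\delta/n\rfloor$ and $e=\lfloor h/r\rfloor$. Then $a\ge2n$ and $e\le a/2$. Let $\mathcal E$ be the bundle of rank $n$ and degree $\delta$ on $\PP^1$ whose summands have degree $a$ or $a+1$. The divisor $A=H-aF$ on $\PP(\mathcal E)$ is free.

Write $h=h_1+\dots+h_r$ with $h_i\in\{e,e+1\}$. Choose general $Q_1,\dots,Q_r\in H^0(2A)$ and general binary forms $\theta_i$ of degree $h_i$. Let $P$ be the $\operatorname{Proj}$ of the algebra obtained from $\operatorname{Sym}\mathcal E$ by adjoining the elements $y_i=Q_i/\theta_i$. Thus $y_i$ is a section of $2A-h_iF$ on $P$. Near a zero of $\theta_i$, the variety $P$ is given by $Q_i=ty_i$ in $\PP(1^n,2)$. Elsewhere it is $\PP(\mathcal E)$. It is smooth outside the $h$ vertices $\{x=0\}$. The locus $y_1=\dots=y_r=0$ avoids the vertices and is isomorphic to $\{Q_1=\dots=Q_r=0\}\subset\PP(\mathcal E)$, so it is smooth of codimension $r$.

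Put $c=\delta+h-2$. Let $G$ be a section of $(2n+2)H-2cF$ which is a general combination, with binary forms as coefficients, of the following:
\begin{itemize}
\item the powers $y_i^{n+1}$;
\item the products of a section of $4A$ from $\PP(\mathcal E)$ with a monomial of degree $n-1$ in the $y_i$.
\end{itemize}
Since $\delta\le na+n-1$ and $2h\le ne+n-2$, the coefficients have degree at least
\[
(2n+2)a+(n-1)e-2c\ge2a-e-3n+8>0.
\]
The base ideal of this system is $(y_1,\dots,y_r)^{2r-1}$, whose log canonical threshold is $r/(2r-1)>\frac12$.

Let $X$ be given by $z^2=G$, with $z$ of degree $n+1$. It is Gorenstein and canonical away from the vertices. Over a vertex it is locally the smooth hypersurface $Q_i=t$, since $n+1$ is odd and $G$ does not vanish there. Near a zero of $\theta_i$, adjunction for $Q_i=\theta_iy_i$ allows canonical forms a simple pole along the fibre. Hence
\[
K_X=\bigl(-nH+(\delta-2)F\bigr)+hF+\bigl((n+1)H-cF\bigr)=H.
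\]
This divisor is ample, because $A$ is nef and relatively ample on $X$ and $a>0$. We have $f_*\omega_X=\mathcal E$, so $p_g(X)=\delta+n$ and the canonical map is generically finite. Lemma~\ref{index} gives $K_X^n=2\delta+h$, and $X$ is simply connected by Theorem~\ref{topology}.
\end{proof}

The constant $9/4$ is attained in every dimension.

\begin{example}\label{eighteen}
Let $X$ be the hypersurface
\[
z^2=u_0^{6n}+u_1^{6n}+u_2^{6n}+x_1^{2n}+\dots+x_{n-2}^{2n}\quad\text{in }\PP(1^3,3^{n-2},3n).
\]
It is regular, it has quotient singularities, and $\omega_X=\OO(3)$ is invertible. So $X$ is Gorenstein and canonical, with
\[
p_g(X)=n+8,\qquad K_X^n=18=\tfrac94\,(p_g(X)-n).
\]
The canonical map is a double cover of $\PP(1^3,3^{n-2})$. Thus Corollary~\ref{gap} is sharp for every odd $n$. Every divisor on the canonical image has degree at least $3$, so no pencil on $X$ has members of volume $2$. Thus Theorem~\ref{fibration} fails, for every $n$, if equality is allowed in (B).
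\end{example}

Our last examples have arbitrarily large geometric genus. Their canonical images are unbalanced scrolls, for which both bounds of Lemma~\ref{twobounds} are nearly attained.

\begin{prop}\label{asymptotic}
Let $n\ge6$ and $3\le e\le n$, and assume that $e-1$ divides $2n$. There are regular $n$-dimensional canonical models $X$, with generically finite canonical map and arbitrarily large $\delta=p_g(X)-n$, which are not birationally fibred by Horikawa double spaces and satisfy
\[
2<\frac{K_X^n}\delta<2+\frac2{e^2-1}\cdot\frac{n+2}{n-3}.
\]
If $e=3$ and $n$ is odd, they are Gorenstein.
\end{prop}

\begin{proof}
For $N\ge1$ put $a_j=2^{n-2-j}N$, where $1\le j\le n-2$, and
\[
s=\sum_ja_j<2a_1,\qquad c=\frac{en}{e-1}\,a_1,\qquad\alpha=c+2-a_1-s>(n-3)a_1.
\]
Let $P$ be the $\PP(1,e-1,e^{n-2})$-bundle over $\PP^1$ whose coordinates $u,v,x_j$ correspond to the line bundles $\OO(\alpha),\OO(a_1),\OO(a_j)$. Let $X$ be given by $z^2=G$, where $z$ has degree $en$ and corresponds to $\OO(c)$. Here $G$ is a general combination, with binary forms as coefficients, of $u^{2en}$, $v^{2en/(e-1)}$ and
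\[
m_0=uvx_1^{2n-1},\qquad m_j=(uvx_1\cdots x_{j-1})^2x_jx_{j+1}^{2n-2j-1}\quad(1\le j\le n-3).
\]
The respective coefficients have degrees $2en\alpha-2c$, $0$, $(2n-1)a_1-c-s+2$ and
\[
(2n-2j-3)a_{j+1}-a_j-2\sum_{i>j+1}a_i+4.
\]
All of these are nonnegative. By adjunction $\omega_X=\OO(e)$, which is ample.

We check the singularities on the orbifold charts of $P$. There are no base points where $u\ne0$ or $v\ne0$. On the chart $x_j=1$ the base ideal contains $m_0,\dots,m_{j-1}$. A convex combination of their exponent vectors, with positive and sufficiently rapidly increasing coefficients, has all its entries less than $2$. By Howald's theorem \cite[Theorem 9.3.27]{La}, the log canonical threshold exceeds $\frac12$. So $X$ is log terminal, and it is canonical outside $\{u=x=0\}$, since $\OO(e)$ is invertible there. Along $\{u=x=0\}$ we have $vz\ne0$, and $X$ is locally $\CC\times(\CC^{n-1}/\mu_r)$, where $\mu_r$ acts by scalars and $r=\gcd(e-1,n)$. This is canonical because $r\le n-1$. It is smooth if $e=3$ and $n$ is odd.

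The direct image of $\omega_X$ on $\PP^1$ is spanned by $u^e$, $uv$ and the $x_j$. So the canonical map has degree $2$, and $\delta=(e+1)\alpha+a_1+s$. The fibres are regular, of volume $2e/(e-1)$, and
\[
K_X^n=\frac{2e}{e-1}\Bigl(e\alpha+\frac{e\,a_1}{e-1}+s\Bigr)=2\delta+\frac2{e-1}\Bigl(\alpha+\frac{2e-1}{e-1}\,a_1+s\Bigr).
\]
The last bracket is less than $\alpha+5a_1<\frac{n+2}{n-3}\alpha$, while $\delta>(e+1)\alpha$. This gives the inequalities.

Finally, suppose that another fibration has general fibre $F'$ of volume $2$. On a common resolution, with $M$ as in Notation~\ref{notation}, we have $M^{n-1}(F+F')\le4$ and $M^{n-2}(F+F')^2\ge2$. The Hodge index theorem gives $M^n\le8$, which is false since $M^n\ge2\delta$.
\end{proof}

\begin{rem}
For $e=3$ and odd $n\to\infty$, the slopes in Proposition~\ref{asymptotic} tend to $9/4$. So no larger constant independent of $n$ is possible in Corollary~\ref{gap}, even if $p_g$ is assumed large in terms of $n$. For even $n$ and $e=n/2+1$, the slopes are at most $2+(8+o(1))/n^2$, while the slope in (A) is $2+2/(n^2-1)$. The best constant in (A) for fixed $n$, and the best constant in Corollary~\ref{gap} for fixed $n$ and large $p_g$, are not determined here.
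\end{rem}

\end{document}
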